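\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[A short proof of the temperate embeddedness criteria]{A short proof of the temperate embeddedness criteria for dilation groups, with smaller exponents for abelian and shearlet groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vanishing moment criteria for wavelets over a dilation group $H$ require the open dual orbit of $H$ to be (strongly) temperately embedded. F\"uhr and Raisi Tousi derived this property from four pointwise estimates involving an envelope function of the orbit, and verified these estimates for abelian and generalized shearlet dilation groups. We give a short proof of their criterion, with the same indices. It rests on a single explicit majorant, and needs no information on the geometry of the orbit or on the local oscillation of the envelope function.

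We then verify the estimates for both classes of groups by elementary linear algebra. The exponent in the norm estimate drops from $2n-1$ to $n$ for abelian groups, and from $n-1+2\|Y\|$ to $n-1+\|Y\|$ for shearlet groups, where $n$ is the nilpotency class and $Y$ generates the scaling subgroup.
\end{abstract}

\maketitle

\noindent {\small {\bf Keywords:} continuous wavelet transform; coorbit spaces; vanishing moments; Wiener amalgam spaces; shearlets}

\noindent{\small {\bf AMS Subject Classification:} 42C15; 42C40; 46E35}

\section{Introduction: Vanishing moments and the open dual orbit}

The coorbit theory of Feichtinger and Gr\"ochenig \cite{FeiGr,Gr} produces Banach frames from wavelets whose reproducing kernel lies in a weighted Wiener amalgam space. For general dilation groups, F\"uhr \cite{Fu_coorbit,Fu_atom} showed that smoothness, decay and vanishing moments suffice for this, provided that the open dual orbit is strongly temperately embedded. F\"uhr and Raisi Tousi \cite{FRT} reduced the latter condition to pointwise estimates, and thereby obtained compactly supported atoms for all irreducibly admissible abelian and generalized shearlet dilation groups. This paper gives simpler proofs of these results of \cite{FRT}.

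\subsection{Notation and preliminaries}

We write $|\cdot|$ for the euclidean norm, $\|\cdot\|$ for the operator norm and $I$ for the identity matrix. The notation $F_1\preceq F_2$ means $F_1\le CF_2$, with $C$ independent of the variable vectors and matrices. A {\bf weight} on a group is a positive continuous function $w$ with $w(gh)\le w(g)w(h)$. A weight on a matrix group is {\bf polynomially bounded} if $w(h)\preceq(1+\|h\|)^k(1+\|h^{-1}\|)^k$ for some $k\ge0$.

Throughout, $H<{\rm GL}(d,\R)$ is a closed subgroup that is {\bf irreducibly admissible}. This means that there is an open orbit
\[
\cO=\{h^T\xi_0:h\in H\}\subset\R^d
\]
of full measure, and that the stabilizer of $\xi_0$ is compact. Let $dh$ be a left Haar measure of $H$, and $\Delta_H$ the modular function, so that $\int_HF(h)\,dh=\int_HF(h^{-1})\Delta_H(h)^{-1}dh$. The modular function of $G=\R^d\rtimes H$ depends only on the second variable, and equals $\Delta_G(h)=\Delta_H(h)|\det h|^{-1}$. For a suitable normalization of $dh$ and all Borel functions $F\ge0$, one has the standard formula
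\begin{equation}\label{eqn:orbit}
\int_{\cO}F(\xi)\,d\xi=\int_HF(h^T\xi_0)\,\Delta_G(h)^{-1}dh~,
\end{equation}
see \cite{Fu96}. Indeed, $|\det h|^{-1}d\xi$, where $\xi=h^T\xi_0$, and the image of the right Haar measure $\Delta_H(h)^{-1}dh$ are both invariant Radon measures on the homogeneous space $\cO$, hence proportional \cite[Section 2.6]{Folland}.

\subsection{Atoms and vanishing moments}

Let $m$ be a weight on a locally compact group, and fix a compact neighborhood $U$ of the identity. The {\bf Wiener amalgam space} $W(C^0,{\rm L}^1_m)$ consists of the continuous functions $F$ with
\[
\int\sup_{u\in U}|F(hu)|\,m(h)\,dh<\infty~.
\]
The group $G$ acts on ${\rm L}^2(\R^d)$ by $\pi(x,h)\psi=|\det h|^{-1/2}\psi(h^{-1}(\cdot-x))$. Each coorbit space comes with a control weight $v_0$ on $G$. Its {\bf atoms} are the nonzero elements of
\[
\mathcal{B}_{v_0}=\{\psi\in{\rm L}^2(\R^d):\langle\psi,\pi(\cdot)\psi\rangle\in W(C^0,{\rm L}^1_{v_0})\}~.
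\]
A function $\psi\in{\rm L}^1(\R^d)$ has {\bf vanishing moments in $\cO^c$ of order $r$} if $\widehat\psi\in C^r(\R^d)$, and $\partial^\alpha\widehat\psi=0$ on $\cO^c$ whenever $|\alpha|<r$. We put $|f|_{r,r}=\sup_{\xi,\,|\alpha|\le r}(1+|\xi|)^r|\partial^\alpha f(\xi)|$.

The following earlier result explains the interest in strong temperate embeddedness, which is defined in Section \ref{sect:crit}. Part (a) follows from \cite[Theorem 3.4]{Fu_atom}, and part (b) from \cite[Lemma 4.1]{Fu_coorbit}. It is quoted in \cite{FRT} as well, and we use it only in the final Corollary \ref{cor:atoms}.

\begin{theorem}\label{thm:cited}
\begin{enumerate}
\item[(a)] Let $v_0$ be a control weight with $v_0(x,h)\le(1+|x|)^sw_0(h)$, let $\cO$ be strongly $(s,w_0)$-temperately embedded with index $\ell$, and let $r\ge\ell+s+d+1$ be an integer. If $\psi$ has vanishing moments in $\cO^c$ of order $r$ and $|\widehat\psi|_{r,r}<\infty$, then $\psi\in\mathcal{B}_{v_0}$.
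\item[(b)] For each $r$, some nonzero $\psi\in C_c^\infty(\R^d)$ has vanishing moments in $\cO^c$ of order $r$.
\end{enumerate}
\end{theorem}

\subsection{Aims of this paper}

We prove the following results of \cite{FRT}, numbered as in the arXiv version.

\begin{enumerate}
\item {\em The general criteria} \cite[Proposition 2.7, Theorem 2.12]{FRT}. The main task is to bound the amalgam norm of a function $\Phi_\ell$ built from the envelope function $A$ of the orbit. The original proof uses a Young inequality for amalgam spaces to move the local supremum onto $A$. It then controls the oscillation of $A$ by following nearest points in $\cO^c$ through four cases. We apply the hypotheses {\em before} taking the supremum. This replaces $A(\xi)$ by $(1+|\xi|)^{-1}$, whose oscillation is evident, and both steps become unnecessary.

\item {\em Abelian groups} \cite[Theorem 3.2]{FRT}. The original proof uses the classification of these groups by commutative algebras, a reduction to irreducible algebras, a lemma on direct products, and invariance under conjugation. The last of these takes another three cases. We work directly with the given group: the eigenvalues of $h$ are linear functions of $h^T\xi_0$ without zeros in $\cO$, and so they dominate the distance to $\cO^c$.

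\item {\em Generalized shearlet groups} \cite[Theorem 4.10, Corollary 4.12]{FRT}. The original estimates write $h$ as a shear times a diagonal matrix, which couples the two factors in $h^T\xi_0$. With the opposite order, the size of each factor can be read off separately.
\end{enumerate}

In (1) we obtain the same indices as \cite{FRT}, and in (2) and (3) the exponents improve. No result of \cite{FRT} is used in the proofs.

Several ingredients are not new. The passage from $\cO$ to $H$ via (\ref{eqn:orbit}), the resulting convolution form of $\Phi_\ell$, and the counting of exponents come from \cite{FRT}. In particular, Proposition \ref{prop:temp} is proved essentially as there. A pointwise bound of a weighted $\Phi_\ell$ by a convolution product occurs in work of F\"uhr and Ghandehari \cite{FuGh}, where it serves to prove boundedness. The idea of identifying the span of an abelian dilation group with $\R^d$ goes back to \cite{Fu_abelian}, and joint generalized eigenspaces are used in \cite{CFO} to classify such groups in dimension three. The structural facts in Lemma \ref{lem:shear} are known from \cite{FRT}, see also \cite{ADDDF}.

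\section{Criteria for temperate embeddedness}\label{sect:crit}

\subsection{Definitions and hypotheses}

For $\xi\in\cO$ let $\delta(\xi)=\dist(\xi,\cO^c)$. Since $\cO$ is open and $0\notin\cO$, we have $0<\delta(\xi)\le|\xi|$. The {\bf envelope function} is
\begin{equation}\label{eqn:A}
A(\xi)=\min\left(\frac{\delta(\xi)}{1+\sqrt{|\xi|^2-\delta(\xi)^2}},\ \frac1{1+|\xi|}\right)~.
\end{equation}
In this section we only use that $A$ is continuous on $\cO$, with $0<A(\xi)\le(1+|\xi|)^{-1}$. We put
\[
A_H(h)=A(h^T\xi_0)~,\qquad\Phi_\ell(h)=\int_{\cO}A(\xi)^\ell A(h^T\xi)^\ell\,d\xi~.
\]
Fix a weight $w_0$ on $H$ and $s\ge0$, and abbreviate $\sigma=s+d+1$. The next two notions were introduced in \cite{Fu_coorbit} and \cite{Fu_atom}, respectively.

\begin{definition}
\begin{enumerate}
\item[(a)] For $1\le q<\infty$, the orbit $\cO$ is {\bf $(s,q,w_0)$-temperately embedded with index $\ell$} if $F_1\in{\rm L}^q(H)$ and $F_2\in{\rm L}^1(H)$, where
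\begin{align*}
F_1(h)&=|\det h|^{1/2-1/q}(1+\|h\|)^\sigma w_0(h)A_H(h)^\ell~,\\
F_2(h)&=|\det h|^{-1/2-1/q}(1+\|h\|)^\sigma w_0(h)A_H(h^{-1})^\ell~.
\end{align*}
\item[(b)] The orbit is {\bf strongly $(s,w_0)$-temperately embedded with index $\ell$} if $\Phi_\ell\in W(C^0,{\rm L}^1_m)$, for the weight
\[
m(h)=w_0(h)|\det h|^{-1/2}(1+\|h\|)^{2\sigma}~.
\]
\end{enumerate}
\end{definition}

The hypotheses of F\"uhr and Raisi Tousi are the estimates
\begin{equation}\label{eqn:hyp}
\begin{aligned}
w_0(h^{\pm1})&\preceq A_H(h)^{-e_1}~,&\qquad\|h^{\pm1}\|&\preceq A_H(h)^{-e_2}~,\\
|\det h|^{\pm1}&\preceq A_H(h)^{-e_3}~,&\Delta_H(h)^{\pm1}&\preceq A_H(h)^{-e_4}~,
\end{aligned}
\end{equation}
with $e_1,\ldots,e_4\ge0$. As $A_H\le1$, they remain true if the exponents are increased. They also do not depend on the base point. Indeed, passing from $\xi_0$ to $g^T\xi_0$ replaces $A_H(h)$ by $A_H(gh)$, and for fixed $g\in H$, every weight $w$ satisfies $w(h^{\pm1})\preceq w((gh)^{\pm1})$. If $w_0$ is polynomially bounded with exponent $k$, the second estimate implies the first, with $e_1=2ke_2$.

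\subsection{An explicit majorant}

Every function that we need to integrate will be compared with
\[
b_t(h)=(1+|h^T\xi_0|)^{-t}\,\Delta_G(h)^{-1}~.
\]

\begin{lemma}\label{lem:b}
Let $t>d$. Then $A_H^t\Delta_G^{-1}\le b_t\in{\rm L}^1(H)$, and $b_t(hu)\preceq b_t(h)$ for $h\in H$, $u\in U$.
\end{lemma}

\begin{proof}
The first inequality holds since $A(\xi)\le(1+|\xi|)^{-1}$. By (\ref{eqn:orbit}), $\|b_t\|_1=\int_{\cO}(1+|\xi|)^{-t}d\xi<\infty$. For the last claim, apply
\[
1+|\xi|\le(1+\|u^{-1}\|)(1+|u^T\xi|)
\]
to $\xi=h^T\xi_0$, and note that $\|u^{-1}\|$ and $\Delta_G(u)^{-1}$ are bounded on $U$.
\end{proof}

\begin{proposition}\label{prop:temp}
Assume (\ref{eqn:hyp}), and let $\kappa=e_1+(s+d+1)e_2+\frac32e_3+e_4$. Then, for every $1\le q<\infty$, the orbit $\cO$ is $(s,q,w_0)$-temperately embedded with index $\ell=\lfloor\kappa\rfloor+d+1$.
\end{proposition}

\begin{proof}
Put $t=\ell-\kappa>d$. Since $|\frac12-\frac2q|\le\frac32$ and $|\frac1q-\frac12|\le\frac12$, the hypotheses give
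\begin{align*}
F_1(h)\Delta_G(h)^{1/q}&=|\det h|^{\frac12-\frac2q}\Delta_H(h)^{\frac1q}(1+\|h\|)^\sigma w_0(h)A_H(h)^\ell\preceq A_H(h)^t~,\\
F_2(h^{-1})|\det h|^{-1}&=|\det h|^{\frac1q-\frac12}(1+\|h^{-1}\|)^\sigma w_0(h^{-1})A_H(h)^\ell\preceq A_H(h)^t~.
\end{align*}
Hence $F_1(h)^q\preceq b_t(h)$ and $F_2(h^{-1})\Delta_H(h)^{-1}\preceq b_t(h)$, and $b_t$ is integrable.
\end{proof}

We now come to the main theorem.

\begin{theorem}\label{thm:main}
Assume (\ref{eqn:hyp}), and let $\kappa=e_1+(2s+2d+2)e_2+\frac32e_3+e_4$. Then $\cO$ is strongly $(s,w_0)$-temperately embedded with index $\ell=\lfloor\kappa\rfloor+d+1$.
\end{theorem}

\begin{proof}
The integrand defining $\Phi_\ell$ is continuous in $h$ and at most $(1+|\xi|)^{-\ell}$, so $\Phi_\ell$ is continuous by dominated convergence.

Put $t=\ell-\kappa>d$. By (\ref{eqn:hyp}),
\begin{align*}
m(h^{-1})&=w_0(h^{-1})|\det h|^{1/2}(1+\|h^{-1}\|)^{2\sigma}\preceq A_H(h)^{-\kappa}~,\\
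m(h)\Delta_G(h)&=w_0(h)|\det h|^{-3/2}\Delta_H(h)(1+\|h\|)^{2\sigma}\preceq A_H(h)^{-\kappa}~.
\end{align*}
Let $h\in H$ and $u\in U$. For all $g\in H$ we have
\[
m(h)\le m(g^{-1})\,m(ghu)\,m(u^{-1})\preceq m(g^{-1})\,m(ghu)~.
\]
Using (\ref{eqn:orbit}), these three estimates and Lemma \ref{lem:b}, we find
\begin{align*}
m(h)\Phi_\ell(hu)&\preceq\int_H\Big[m(g^{-1})A_H(g)^\ell\Delta_G(g)^{-1}\Big]\Big[m(ghu)A_H(ghu)^\ell\Big]\,dg\\
&\preceq\int_Hb_t(g)\,b_t(ghu)\,dg\\
&\preceq\int_Hb_t(g)\,b_t(gh)\,dg~.
\end{align*}
The last expression does not involve $u$. By Tonelli's theorem and left invariance, its integral over $h$ equals $\|b_t\|_1^2<\infty$.
\end{proof}

\section{Abelian dilation groups}

To verify (\ref{eqn:hyp}) for concrete groups, we need three consequences of (\ref{eqn:A}):
\begin{equation}\label{eqn:three}
|\xi|\le\frac1{A(\xi)}~,\qquad\frac1{\delta(\xi)}\le\frac1{A(\xi)}~,\qquad\frac{1+|\xi|}{\delta(\xi)}\le\frac2{A(\xi)}~.
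\end{equation}
The first two are immediate. For the third, $|\xi|\le\delta(\xi)+\sqrt{|\xi|^2-\delta(\xi)^2}$ shows that the left-hand side is at most $1+1/A(\xi)$. We also need the familiar fact that a cyclic vector of a commutative algebra is separating.

\begin{lemma}\label{lem:cyclic}
Let $K<{\rm GL}(d,\R)$ be abelian, and suppose that $K^T\zeta$ spans $\R^d$. Then $X\mapsto X^T\zeta$ is a linear bijection from the algebra $\spn(K)$ onto $\R^d$. In particular, $\|X\|\preceq|X^T\zeta|$ for $X\in\spn(K)$.
\end{lemma}

\begin{proof}
The map is onto by assumption. If $X^T\zeta=0$, then $X^Tg^T\zeta=g^TX^T\zeta=0$ for all $g\in K$, and thus $X=0$.
\end{proof}

\begin{theorem}\label{thm:abelian}
Let $H$ be abelian, and let $n\ge1$ be such that $N^n=0$ for every nilpotent $N\in\spn(H)$. Then the last three estimates in (\ref{eqn:hyp}) hold with
\[
e_2=n~,\qquad e_3=d~,\qquad e_4=0~.
\]
Thus Proposition \ref{prop:temp} and Theorem \ref{thm:main} apply to all polynomially bounded weights $w_0$ and all $s\ge0$.
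\end{theorem}

One may always take $n=d$. One may also take the largest nilpotency class of the irreducible summands of the algebra $\spn(H)$. This is the number $n$ for which \cite[Theorem 3.2]{FRT} gives $e_2=2n-1$.

\begin{proof}
Abelian groups are unimodular, so we can take $e_4=0$.

Since the matrices in $\spn(H)$ commute, there is a basis of $\mathbb{C}^d$ in which all of them are block diagonal, each block being upper triangular with constant diagonal. Working in this basis changes matrix norms only by bounded factors. For $X\in\spn(H)$ and $\xi=X^T\xi_0$, we split $X$ into its diagonal and strictly upper triangular parts,
\[
X=\Lambda+N~,\qquad\Lambda={\rm diag}(\lambda_1(\xi),\ldots,\lambda_d(\xi))~.
\]
By Lemma \ref{lem:cyclic}, $X$, $N$ and the $\lambda_j$ are real-linear functions of $\xi\in\R^d$. As $\Lambda$ and $N$ commute, they form the Jordan decomposition of the real matrix $X$. Hence $N$ is a real polynomial in $X$. It therefore lies in $\spn(H)$, and $N^n=0$.

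Now let $X=h\in H$, so that $\xi$ runs through $\cO$. The $\lambda_j(\xi)$ are the eigenvalues of $h$, hence nonzero. This shows $\ker\lambda_j\subset\cO^c$, and therefore
\begin{equation}\label{eqn:eigen}
\delta(\xi)\le\dist(\xi,\ker\lambda_j)\preceq|\lambda_j(\xi)|~,
\end{equation}
because the last two expressions are norms on $\R^d/\ker\lambda_j$. From (\ref{eqn:three}) and (\ref{eqn:eigen}) we get $\|h\|\preceq|\xi|\le A_H(h)^{-1}$, as well as
\[
|\det h|\le\|h\|^d\preceq A_H(h)^{-d}~,\qquad|\det h|^{-1}\preceq\delta(\xi)^{-d}\le A_H(h)^{-d}~.
\]
Finally, $h^{-1}=\Lambda^{-1}\sum_{j=0}^{n-1}(-\Lambda^{-1}N)^j$, where $\|\Lambda^{-1}\|\preceq\delta(\xi)^{-1}$ and $\|N\|\preceq|\xi|$. Thus (\ref{eqn:three}) yields
\[
\|h^{-1}\|\preceq\frac1{\delta(\xi)}\sum_{j=0}^{n-1}\left(\frac{|\xi|}{\delta(\xi)}\right)^j\preceq A_H(h)^{-n}~.\qedhere
\]
\end{proof}

\section{Generalized shearlet dilation groups}

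The following class was introduced in \cite{FRT}. It contains the standard and the Toeplitz shearlet groups.

\begin{definition}
The irreducibly admissible group $H$ is a {\bf generalized shearlet dilation group} if it has closed subgroups $S$ and $\exp(\R Y)$ such that
\begin{enumerate}
\item[(i)] $S$ is connected and abelian, and consists of upper triangular matrices with ones on the diagonal;
\item[(ii)] $Y={\rm diag}(y_1,\ldots,y_d)$;
\item[(iii)] each $h\in H$ has a unique factorization $h=\pm\exp(\tau Y)g$, with $\tau\in\R$ and $g\in S$.
\end{enumerate}
\end{definition}

For such $h$, the first coordinate of $h^T\xi$ is $\pm e^{\tau y_1}\xi_1$. Since $\cO$ is an open orbit of full measure, it follows that $\cO\subset\{\xi:\xi_1\ne0\}$, that both signs occur, and that $y_1\ne0$. We normalize $Y$ by $y_1=1$, and write $\mathfrak{s}$ for the Lie algebra of $S$.

\begin{lemma}\label{lem:shear}
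\begin{enumerate}
\item[(a)] $\cO=\{\xi:\xi_1\ne0\}$, and $S=I+\mathfrak{s}$. The space $\mathfrak{s}$ is an associative algebra of strictly upper triangular matrices, on which the entries $X_{1,2},\ldots,X_{1,d}$ are linear coordinates.
\item[(b)] If $h=\pm\exp(\tau Y)g$, then $|\det h|=e^{\tau\tr(Y)}$ and $\Delta_H(h)=e^{\tau(\tr(Y)-d)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E=\{\xi:\xi_1=1\}$. By the formula for the first coordinate, $\cO\cap E$ is nonempty and is a single orbit $S^T\zeta$. It is open in $E$, so it spans $\R^d$. Write $\spn(S)=\R I\oplus\mathcal{N}$, where $\mathcal{N}$ is the subalgebra of strictly upper triangular elements. The bijection $X\mapsto X^T\zeta$ of Lemma \ref{lem:cyclic} maps $I+\mathcal{N}$ onto $E$, and $S$ onto $\cO\cap E$. Hence $S$ is an open subgroup of the connected group $I+\mathcal{N}$. It follows that $S=I+\mathcal{N}$, $\mathfrak{s}=\mathcal{N}$ and $E\subset\cO$. Applying $\pm\exp(\tau Y)$ to $E$ gives the description of $\cO$. We may now choose $\zeta=(1,0,\ldots,0)^T$, which gives the statement on coordinates.

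In (b), the determinant is clear. For the modular function we use $\Delta_H(h)=|\det{\rm Ad}(h^{-1})|$, see \cite[2.30]{Folland}. The homomorphism $h\mapsto\tau=\log|h_{1,1}|$ has kernel $\pm S$, so $S$ is normal and $H$ has Lie algebra $\R Y\oplus\mathfrak{s}$. The map ${\rm Ad}(\pm g)$ is unipotent. The map ${\rm Ad}(\exp(-\tau Y))$ fixes $Y$, and multiplies the coordinate $X_{1,j}$ on $\mathfrak{s}$ by $e^{\tau(y_j-1)}$. The product of these factors is $e^{\tau(\tr(Y)-d)}$.
\end{proof}

Let $n\le d$ denote the {\bf nilpotency class} of $\mathfrak{s}$, the least integer with $\mathfrak{s}^n=\{0\}$.

\begin{theorem}\label{thm:shear}
For a generalized shearlet dilation group, the last three estimates in (\ref{eqn:hyp}) hold with
\[
e_2=n-1+\|Y\|~,\qquad e_3=|\tr(Y)|~,\qquad e_4=|d-\tr(Y)|~.
\]
Thus Proposition \ref{prop:temp} and Theorem \ref{thm:main} apply to all polynomially bounded weights $w_0$ and all $s\ge0$.
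\end{theorem}

\begin{proof}
Take $\xi_0=(1,0,\ldots,0)^T$, and write $h=\pm\exp(\tau Y)(I+X)$ with $X\in\mathfrak{s}$. Then
\[
\xi=h^T\xi_0=\pm e^\tau(1,X_{1,2},\ldots,X_{1,d})^T~,\qquad\delta(\xi)=e^\tau\le|\xi|~.
\]
By (\ref{eqn:three}) and Lemma \ref{lem:shear}(a),
\begin{equation}\label{eqn:tau}
e^{|\tau|}\le A_H(h)^{-1}~,\qquad1+\|X\|\preceq\frac{|\xi|}{\delta(\xi)}\preceq A_H(h)^{-1}~.
\end{equation}
The first inequality and Lemma \ref{lem:shear}(b) give the values of $e_3$ and $e_4$. Since $X^n=0$, the matrices $(I+X)^{\pm1}$ are fixed polynomials in $X$ of degree at most $n-1$. Hence
\[
\|h^{\pm1}\|\preceq e^{|\tau|\,\|Y\|}(1+\|X\|)^{n-1}\preceq A_H(h)^{-(n-1+\|Y\|)}~.\qedhere
\]
\end{proof}

\begin{remark}
The values of $e_2$ cannot be lowered in general. For $d\ge2$, let $H$ be the group of invertible upper triangular Toeplitz matrices. Theorems \ref{thm:abelian} and \ref{thm:shear} both apply, with $n=d$ and $Y=I$, and both give $e_2=d$. Let $J$ have ones on the superdiagonal and zeros elsewhere. For $h=\varepsilon I+J$ with small $\varepsilon>0$, we have $A_H(h)=\varepsilon/2$ and $\|h^{-1}\|\ge\varepsilon^{-d}$.
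\end{remark}

\begin{corollary}\label{cor:atoms}
\begin{enumerate}
\item[(a)] Let $H$ be abelian or a generalized shearlet dilation group. Let $v_0$ be a control weight with $v_0(x,h)\le(1+|x|)^sw_0(h)$, where $w_0$ is polynomially bounded. Then $\mathcal{B}_{v_0}$ contains nonzero elements of $C_c^\infty(\R^d)$.
\item[(b)] Let $H$ be a generalized shearlet dilation group, and
\[
r=d+2n(d+1)+\left\lfloor2\|Y\|(d+1)+\tfrac32|\tr(Y)|+|d-\tr(Y)|\right\rfloor~.
\]
Then each $\psi\ne0$ with vanishing moments in $\cO^c$ of order $r$ and $|\widehat\psi|_{r,r}<\infty$ is an atom for the coorbit spaces ${\rm Co}({\rm L}^p(G))$, $1\le p\le\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) combines Theorems \ref{thm:abelian} and \ref{thm:shear} with Theorems \ref{thm:main} and \ref{thm:cited}. For (b), the spaces ${\rm L}^p(G)$ have the common control weight $w_0=\max(1,\Delta_G^{-1})$, so we can take $s=0$. Lemma \ref{lem:shear}(b) gives $\Delta_G(h)=e^{-\tau d}$, so (\ref{eqn:tau}) allows $e_1=d$. With the exponents of Theorem \ref{thm:shear}, the index $\ell$ of Theorem \ref{thm:main} satisfies $\ell+d+1=r$, and Theorem \ref{thm:cited}(a) applies.
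\end{proof}

\begin{remark}
The order stated in \cite[Corollary 4.12]{FRT} is
\[
d(1+2n)+\left\lfloor4\|Y\|(d+1)+\tfrac32|\tr(Y)|+|d-\tr(Y)|\right\rfloor~.
\]
Since $\|Y\|\ge1$ and $n\le d$, it exceeds our $r$ by at least $2(d+1-n)\ge2$.
\end{remark}

\section*{Concluding remarks}

Our proofs do not need the behaviour of $A$ under dilations or conjugation, but it is easily recovered. By (\ref{eqn:A}) and (\ref{eqn:three}),
\[
\frac{\min(1,\delta(\xi))}{1+|\xi|}\le A(\xi)\le2\,\frac{\min(1,\delta(\xi))}{1+|\xi|}~.
\]
Let $g$ be any invertible matrix, and $A'$ the envelope function of $g^T\cO$. Since $\dist(g^T\xi,g^T\cO^c)\le\|g\|\,\delta(\xi)$, we obtain
\[
A'(g^T\xi)\le2\max(1,\|g\|)\max(1,\|g^{-1}\|)\,A(\xi)~.
\]
This one inequality yields the comparison of envelope functions for conjugate groups \cite[Lemma 2.6]{FRT} and, for $g\in H$, the oscillation estimate \cite[Lemma 2.11]{FRT}.

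We have not tried to optimize the indices in Section \ref{sect:crit}, and the resulting numbers of vanishing moments are only sufficient. For the existence of compactly supported atoms over further dilation groups in dimension three, we refer to \cite{CFO}.

\end{document}
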